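\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fo}{{\mathfrak o}}
\newcommand{\rI}{\mathrm{I}}
\newcommand{\rII}{\mathrm{II}}
\newcommand{\rIII}{\mathrm{III}}
\newcommand{\rIV}{\mathrm{IV}}
\newcommand{\rV}{\mathrm{V}}
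\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Standard models of sextic del Pezzo fibrations]
{Standard models of fibrations in sextic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{sec.intro}

The subject of this paper is the existence of good models for del Pezzo
surfaces of degree $6$ over function fields of any dimension.
For conics there is Sarkisov's theorem \cite{sarkisov}: after modification
of the base, there is a flat relatively minimal model with smooth total space.
The same is true for Brauer-Severi surfaces \cite{maeda}, \cite{KTsurf}.
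Over a complex curve, Corti \cite{corti} constructed Gorenstein terminal
models with integral fibers in all degrees $\ge 3$.
In degree $6$, the fibers of smooth threefolds were classified by Fukuoka
\cite{fukuoka}, and families with du Val fibers were studied by
Kuznetsov \cite{kuznetsov}.

The closest earlier result is due to Kresch and Tschinkel \cite[Thm.\ 9]{KT}.
A sextic del Pezzo surface is described by \'etale algebras $L$ and $M$ of
degrees $2$ and $3$, with classes $\eta\in\Br(L)$ and $\zeta\in\Br(M)$
\cite{blunk}. Kresch and Tschinkel construct models over a regular base under
two restrictions: the branch divisor of $L$ and $M$ is regular, and $\eta$
and $\zeta$ ramify only over certain of its components.
Their total spaces have points of index $2$ over all components of one
type, and are not $\Q$-Gorenstein over those of another.

We treat arbitrary $(L,M,\eta,\zeta)$, and we obtain terminal models.
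Throughout, $S$ is a regular integral separated Noetherian scheme on which
$6$ is invertible, with function field $K$.

\begin{defi}
A \emph{standard DP6 bundle} is a flat projective morphism
$\pi\colon\cX\to S$, with generic fiber a smooth sextic del Pezzo surface,
such that
\begin{itemize}
\item $\cX$ has terminal singularities and $-K_{\cX/S}$ is $\pi$-ample;
\item the fiber over each point of codimension $1$ is irreducible and
geometrically reduced.
\end{itemize}
\end{defi}

Every vertical prime divisor on $\cX$ is then a pullback. So, if the generic
fiber has Picard rank $1$, then $\cX$ is $\Q$-factorial and $\pi$ is a Mori
fiber space. Our results are as follows.
\begin{itemize}
\item In characteristic $0$, \emph{every} sextic del Pezzo surface over a
function field has a standard model over a smooth projective base
(Theorem \ref{thm.main}). The total space is Gorenstein, apart from
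singularities $\frac12(1,1,1)$ along a section over a smooth divisor.
It is smooth if $\eta$ and $\zeta$ are unramified, e.g., if the surface
has a rational point.
\item Over any $S$, no modification of the base is needed when the components
of the discriminant cross in a way that we call admissible
(Theorems \ref{thm.construction} and \ref{thm.blunk}).
This covers all data treated in \cite{KT}, and $\eta$ and $\zeta$ may
ramify along every component.
\item The singularities occur only where they must
(Theorem \ref{thm.sharp}). In particular, the literal analogues of the
theorems of Sarkisov and Corti are false: some sextic del Pezzo surfaces
over $\mathbb C(x,y)$ have no Gorenstein standard model over any smooth
projective base (Example \ref{exa.index}).
\end{itemize}

\begin{rema}
An obstruction to Gorenstein models over nonclosed residue fields was pointed
out for cubic surfaces in \cite[Rem.\ 2.10]{corti}. Our singularity of
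index $2$ is the one found in \cite{KT}; we determine when it is needed.
Residue characteristics $2$ and $3$ are not treated here.
\end{rema}

The method of \cite{KT} is to modify a smooth family over a root stack.
We instead select a Galois orbit of components in the N\'eron model of the
open torus orbit, and form the ring of anticanonical sections that are regular
along these components. This ring is determined in codimension $1$, so no
gluing is required. The work lies in proving that it is flat and that
the total space is terminal.

Section \ref{sec.smooth} gives a local normal form for smooth families.
Section \ref{sec.types} refines the degeneration types of \cite{KT} and
simplifies their crossings.
Section \ref{sec.local} provides equations and analyzes singularities.
The main theorems are stated and proved in Section \ref{sec.construction}.

\section{Smooth families and their monodromy}
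\label{sec.smooth}

Let $T_0$ be the torus $z_1z_2z_3=1$, with character lattice $\Lambda$ and
cocharacter lattice $N=\{n\in\Z^3:\sum n_k=0\}$.
The characters $z_k^{\pm1}$ are the vertices of a hexagon $P$, whose toric
surface $X_0$ is the split sextic del Pezzo surface.
Its automorphism group is $T_0\rtimes W$, with
$W=\langle\iota\rangle\times\mathfrak S_3$; here $\iota$ inverts the $z_k$
and $\mathfrak S_3$ permutes them.
A \emph{smooth DP6 bundle} is a family $X\to U$ which is \'etale locally
$X_0\times U$. We write $B\subset X$ for the hexagon of lines and
$X^\circ=X\setminus B$. The form
\[ \omega=\dlog z_1\wedge\dlog z_2 \]
is defined on $X$ up to sign, and has divisor $-B$. On $X_0$, the
sections of $\cO(kB)$ are spanned by the $z^\chi$ with $\chi\in kP$.

Over a field, the two triples of disjoint lines and the three conic bundles
define \'etale algebras of degrees $2$ and $3$.
A \emph{rigidification} identifies these with given algebras $L$ and $M$.
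Rigidified bundles are \emph{equivalent} if their rigidified generic fibers
are isomorphic.

\begin{prop}[\cite{blunk}, {\cite[Thm.\ 5]{KT}}]
\label{prop.blunk}
Let $U\subset S$ be open and dense, and suppose that its normalizations
$U_L$, $U_M$ in $L$, $M$ are \'etale over $U$.
Equivalence classes of rigidified smooth DP6 bundles over $U$ correspond
bijectively to pairs $(\eta,\zeta)\in\Br(U_L)[3]\times\Br(U_M)[2]$
whose members restrict to $0$ in $\Br(L\otimes_KM)$ and corestrict to $0$ in
$\Br(K)$.
\end{prop}

Over a field, $(\eta,\zeta)$ is compatible with field extension and vanishes
exactly when $X^\circ$ has a rational point; $\zeta$ is the class of the base
of the conic bundle defined over $M$.

Now let $\cO$ be a strictly henselian regular local ring in which $6$ is
invertible, $t_1,\dots,t_p$ part of a regular system of parameters, and $X$ a
smooth DP6 bundle over $U=\Spec\cO[1/t_1\cdots t_p]$.
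Adjoining all roots of the $t_i$ of order a power of $6$, we obtain
$\cO_\infty$ and a cover $U_\infty\to U$.
Let $\mu$ be the group of roots of unity of order dividing a power of $6$.
We fix $\mu\cong\Z[\frac16]/\Z$, and hence generators
$\gamma_1,\dots,\gamma_p$ of the Galois group $\Gamma$ of the cover.
Put $\T=N\otimes\mu\subset T_0(\cO)$.

By Abhyankar's lemma and factoriality of regular local rings,
$X_{U_\infty}\cong X_0\times U_\infty$.
The group $\cE$ of units on $X^\circ_{U_\infty}$ is an extension of $\Lambda$
by the units on $U_\infty$.
Let $\cA_i$ be the set of homomorphisms $\cE\to\Z[\frac16]$ extending
$\ord_{t_i}$. It is an affine space under $N[\frac16]$, on which $\Gamma$
acts, with fixed points by averaging.
The following is a version, with prescribed valuations, of the description of
tame torsors by loop cocycles; cf.\ \cite{gille}.

\begin{lemm}
\label{lem.normal}
Given $x_i\in\cA_i^\Gamma$, there is an isomorphism
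$X_{U_\infty}\cong X_0\times U_\infty$ such that $x_i(z^\chi)=0$ for all
$i$ and $\chi$, and $\gamma_i$ acts by $(g_i,\gamma_i)$ for commuting elements
$g_i\in\T\rtimes W$.
\end{lemm}

\begin{proof}
The $\Gamma$-module $\cE_0=\bigcap\ker x_i$ is an extension of $\Lambda$ by
$\cO_\infty^\times$. Since $\cO_\infty^\times/\mu$ is uniquely $6$-divisible
and $\Gamma$ is a pro-$\{2,3\}$-group,
$H^1(\Gamma,\Hom(\Lambda,\cO_\infty^\times/\mu))=0$.
So $\cE_0/\mu\to\Lambda$ has an equivariant section.
Any lift $\Lambda\to\cE_0$ of it gives the required coordinates.
\end{proof}

We use $x_i$ as the origin of $\cA_i$.

\section{Degeneration types}
\label{sec.types}

Let $\fo$ be a DVR in which $6$ is invertible, with uniformizer $t$ and residue
field $\kappa$, and $X$ a sextic del Pezzo surface over its fraction field.
Lemma \ref{lem.normal}, applied to $\fo^{sh}$, gives an affine space $\cA$ and
an element $g$. The image of $g$ in $W$ generates the inertia group $I$.
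The possibilities are listed in Table \ref{tab.types}; Types I--V are those
of \cite{KT}.

\begin{table}[ht]
\[
\begin{array}{c|c|c|c|c|c|c}
\text{Type}&I&L&M&\Phi&c&d\\ \hline
0&1&\text{unram.}&\text{unram.}&\Z^2&0&1,2,3\\
\rI&\iota&\text{ram.}&\text{unram.}&\F_2^2&1&1,2,4\\
\rII&\iota(12)&\text{unram.}&\text{simply ram.}&\Z&1/2&1,2\\
\rIII&(12)&\text{ram.}&\text{simply ram.}&\Z&1/2&1,2\\
\rIV&(123)&\text{unram.}&\text{totally ram.}&\F_3&1&1,3\\
\rV&\iota(123)&\text{ram.}&\text{totally ram.}&\text{point}&1&1
\end{array}
\]
\caption{Types, with a generator of $I$}
\label{tab.types}
\end{table}

Over the fraction field of $\fo^{sh}$, the torsor $X^\circ$ is trivial.
Indeed, the torus is split in Type $0$, it is a quadratic Weil restriction of
$\G_m$ in Types II and III, and in the other types $g$ has a fixed point in
$\T$. So $X^\circ$ has a N\'eron model $\cN$ over $\fo^{sh}$, locally of
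finite type \cite[Ch.\ 10]{BLR}.
Let $\Phi$ be the set of components of its special fiber.
We regard $v\in\Phi$ as a valuation, with $v(t)=1$; it
defines a point $x(v)\in\cA^\Gamma$.

\begin{lemm}
\label{lem.neron}
\emph{(1)} In Type $0$, the map $x$ identifies $\Phi$ with a coset of $N$,
and in Types II and III, with a coset of $\frac12N^I$.
In these types $g^{|I|}\in\T$ is the class of $\pm|I|\,x(v)$.

\emph{(2)} In Types I, IV, and V we have $x(v)=0$, and $\Phi$ is the set of
fixed points of $g$ on $T_0$.

\emph{(3)} A generically smooth component $F$ of the special fiber of a model
of $X$ over $\fo^{sh}$ maps rationally to a component of $\cN$.
Its valuation belongs to $\Phi$ if and only if $\ord_F\omega=c$, with $c$ as
in Table \ref{tab.types}.
\end{lemm}

\begin{proof}
The first part of (1) follows from the description of the torus.
For the second, evaluate $z^\chi$ at a point specializing to $v$, and let
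$\gamma^{|I|}$ act on its value.

For (2), let $n=|I|$ and $\fo'=\fo^{sh}[t^{1/n}]$. As in \cite{edixhoven},
the fixed locus of $\Gamma$ on the Weil restriction $R_{\fo'/\fo^{sh}}T_0$ is
smooth. It has the N\'eron property, because $N^I=0$ forces the coordinates
of points to be units. Its special fiber is an iterated affine space bundle
over $T_0^g$.

In every type the Lie algebra of $\cN$ is $(N\otimes\fo^{sh}[t^{1/|I|}])^I$.
Diagonalizing, we find that the invariant form $\omega$ has order $0$
in Type $0$, order $\frac12$ in Types II and III, and order
$\frac1n+\frac{n-1}n=1$ otherwise.
The map in (3) exists by the N\'eron property, and $\ord_F\omega-c$ is the
order of its Jacobian. This vanishes exactly when the birational map is a
local isomorphism at the generic point of $F$; cf.\ \cite[\S4.3]{BLR}.
\end{proof}

A \emph{cell} is a subset of $\Phi$ of the following kind.
\begin{itemize}
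\item Type $0$: the vertices of a simplex in the tiling of the plane by
equilateral triangles with vertex set $x(\Phi)$. Two points are adjacent
exactly when their difference takes values in $\{0,\pm1\}$ on the vertices of
$P$.
\item Types II and III: one point, or two consecutive points.
\item Types I, IV, and V: an affine subspace of $\Phi$.
\end{itemize}
The Galois group of $\kappa$ acts on $\Phi$ through a finite group of affine
maps, which are isometries in the first two cases.
Hence there is a stable cell. Let $d$ be the least cardinality of a stable
cell. A stable cell of cardinality $d$ is a single orbit, since a smallest
orbit in it is again a cell. We record $d$ as a subscript, as in Type
$\rI_4$.

\begin{prop}
\label{prop.brauer}
We have $d=1$ if and only if $\eta$ and $\zeta$ are unramified at all places
over $\fo$. We have $d=4$ if and only if $L$ is ramified, $M$ is unramified,
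and $\zeta$ is ramified at every place of $M$ over $\fo$.
\end{prop}

\begin{proof}
Let $\fo'$ be the local ring at the generic point of the special fiber of a
smooth $\fo$-scheme with geometrically integral fibers.
Passage to $\fo'$ changes neither the Galois orbits on $\Phi$ nor the vanishing
of residues. If $d=1$, a fixed component gives such an $\fo'$ in the function
field of $X$, over which $\eta$ and $\zeta$ vanish.
Conversely, if they are unramified, take the product of the Weil restrictions
to $\fo$ of Brauer-Severi schemes representing them. Over the resulting
$\fo'$, the torsor $X^\circ$ has a rational point, and this
specializes to a fixed component.

In Type I the three conic bundles correspond to the three pairs of parallel
lines in the plane $\Phi$. Over the henselization of $M$ at a place, the base
of the conic bundle is $x^2-t'y^2=e$, with $t'$ a uniformizer and $e$ a unit.
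Then $\zeta=(t',e)$, and the two lines lie over the two N\'eron components
$x=\pm\sqrt e$. So $\zeta$ ramifies exactly when the stabilizer of the pair
exchanges its lines. If the action on $\Phi$ is not transitive, there is a
fixed point or a stable line, so this fails for some pair.
If it fails for some pair, the orbit of one of its lines contains no two
parallel lines. This orbit is a line, two or three concurrent lines, or a
triangle, and in each case the action is not transitive.
\end{proof}

Return to $(\cO,t_i,X)$ as in Section \ref{sec.smooth}; the divisors $t_i=0$
will be called \emph{branches}. A \emph{local datum} is given by these,
together with a Galois stable cell $\Sigma_i$ for each branch.
The cell need not be minimal, and the subscript in the type of a branch will
be $|\Sigma_i|$. We always take the barycenter of $x(\Sigma_i)$ as $x_i$ in
Lemma \ref{lem.normal}. By Lemma \ref{lem.neron}, $g_i$ is an element of $\T$
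of order $d$ in Type $0_d$, and has order $2d$ in Types $\rII_d$ and
$\rIII_d$. In these types $g_i$ determines $\Sigma_i$.
In the other types $\Sigma_i\subset T_0^{g_i}$ is stable under all $g_j$.
In Type $0_2$ we call $g_i$ the \emph{direction} of the branch; its three
possible values correspond to the three directions of an edge.

Let $D\subset S$ be a simple normal crossing divisor and $X$ a smooth DP6
bundle over $S\setminus D$. For each component $D_i$ we choose a stable cell
$\Sigma_i$ of least cardinality $d_i$. This gives a local datum over every
strict henselization of $S$.

\begin{defi}
\label{def.adm}
The divisor $D$, or a local datum, is \emph{admissible} if:
\begin{itemize}
\item[(A1)] two components of nonzero type meet only if their types are
I and II, II and III, I and IV, or I and V;
\item[(A2)] at each point of a component of Type I, the components of Type
$0_2$ have at most two directions.
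\end{itemize}
\end{defi}

By (A1), no three components of nonzero type have a common point.
The first step of the next proof is in the spirit of \cite{KTtriple}.

\begin{prop}
\label{prop.blowup}
After finitely many blow-ups of components of intersections of components of
$D$, the preimage of $D$ is admissible.
\end{prop}

\begin{proof}
Such a blow-up removes its center from the list of components of
intersections, and all new ones lie in the exceptional divisor.
Locally, the inertia generator along the exceptional divisor is the product of
those of the components containing the center.

At a point of a component of Type IV or V, all inertia lies in the cyclic group
of order $6$. Projection to $\Z/3\Z$ labels the components of Types IV and V
through the point by $\pm1$, up to a common sign. Consider a component of the
intersection of two of these. If the labels are opposite, its blow-up creates
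no divisor of Type IV or V; so we may remove all such intersections.
We then blow up one intersection with equal labels. The exceptional divisor has
label opposite to all labels that it meets, and we remove these new
intersections as before. By induction the components of Types IV and V become
disjoint. They cannot meet components of Type II or III.

Next we blow up the intersections of Types I and III, which creates divisors
of Type II. Then we blow up the intersections of two components of the same
Type I, II, or III, which creates divisors of Type $0$. This gives (A1).

Finally, we blow up the intersections of three components of Type $0_2$ with
distinct directions. At the generic point of the center, the cells determine
the coordinates of Lemma \ref{lem.normal} up to units and $W$. So the Gauss
extension, in these coordinates, of the valuation of the exceptional divisor is
Galois invariant. It is a N\'eron component, since $g_1g_2g_3=1$.
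Thus the exceptional divisor has Type $0_1$, and we reach (A2).
\end{proof}

Branches of Type $0_1$ have $g_i=1$, and will be ignored in lists of branches.
In Table \ref{tab.models}, an entry $0_2$ stands for any number of branches
with a common direction. The last column is explained in Section
\ref{sec.local}.

\begin{table}[ht]
\small
\[
\begin{array}{c|cccc|l}
&s&t&r&r'&\text{data}\\ \hline
\mathrm{H1}&\rIII_1&\rII_1&0_2&&\beta=(1,t)\\
\mathrm{H2}&\rI_2&\rII_1&0_2&&\beta=(1,st)\text{ or }(t,s)\\
\mathrm{H3}&\rIII_2&\rII_2&0_2&&\beta=(1,-t)\\ \hline
\mathrm{Q1}&\rI_4&&0_2&0_2&E=\cO[\sqrt r,\sqrt{r'}]\\
\mathrm{Q2}&\rI_4&\rII_1&0_2&&E=\cO[\sqrt r]\times\cO[\sqrt{rt}]\\
\mathrm{Q3}&\rI_4&\rII_2&0_2&&E=\cO[x,y]/(x^2-t,\,y^2-rx)\\
\mathrm{Q4}&\rI_4&\rIV_3,\rV,\rIV_1&&&E=\cO\times\cO[t^{1/3}],\
\lambda=m_0+x_j\\
\mathrm{Q5}&\rI_1&\rIV_3,\rV,\rIV_1&&&E=\cO\times\cO[t^{1/3}],\
\lambda=sm_0+x_j\\
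\mathrm{Q6}&\rI_1&\rII_1&&&E=\cO^2\times\cO[\sqrt t],\
\lambda=sm_0+m_1+x_1
\end{array}
\]
\caption{Local models. In Q4 and Q5 the three types correspond to
$j=0,1,2$, in this order.}
\label{tab.models}
\end{table}

\begin{lemm}
\label{lem.list}
Consider an admissible local datum which consists of one branch of nonzero
type, or has two branches of nonzero type, or has a branch of Type $\rI_4$.
Its types occur in one row of Table \ref{tab.models}.
It is determined up to isomorphism by the types of its branches, together with,
in Q1, their partition by direction, and in H2, the action on the
cell of Type $\rI_2$ of the monodromy around the branch of Type II.
\end{lemm}

\begin{proof}
We classify the $g_i$ and the cells up to conjugacy in $\T\rtimes W$.
For one branch of Type I, IV, or V, the element $g$ is conjugate to the one in
Table \ref{tab.types}, and its centralizer is transitive on cells of given
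size. In Types II and III the module $\T$ is induced, so a lift of a reflection
is determined up to conjugacy by its square; and $\T^I$ has one element of
order $2$.

If Type I meets Type IV or V, the group generated by the $g_i$ contains a lift
of an element of order $6$ in $W$. This has a unique fixed point on $T_0$, so
we may assume that all $g_i$ lie in $W$. There are then no further
branches, and the only stable cells are $\{1\}$ and $\Phi$.

In the remaining cases we may assume that $g_1=\iota$, or that
$g_1g_2^{-1}=\iota$ for branches of Types II and III.
All $g_i$ lie in the centralizer
$\T[2]\rtimes W=\mathfrak S_4\times\langle\iota\rangle$, where
$\mathfrak S_4$ permutes the points of $\T[2]$.
The component of $g_i$ in $\mathfrak S_4$ is a transposition in Types
$\rII_1$ and $\rIII_1$, a $4$-cycle in Types $\rII_2$ and $\rIII_2$, and a
double transposition in Type $0_2$; Type $0_3$ cannot occur.
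An odd permutation commutes with exactly one double transposition.
A $4$-cycle preserves no proper cell. The proper cells preserved by $(12)$ are
$\{3\}$, $\{4\}$, $\{1,2\}$, $\{3,4\}$, and only the last two are preserved by
$(12)(34)$. Ordered pairs of distinct double transpositions are all
conjugate. The assertions follow.
\end{proof}

\section{Local models}
\label{sec.local}

The \emph{ring} of a local datum is $R=\bigoplus_{k\ge0}R_k$, where
\begin{equation}
\label{eqn.ring}
R_k=\{f\in H^0(X,\cO(kB)):\ v(f)\ge0\text{ for all }
v\in\textstyle\bigcup_i\Sigma_i\}.
\end{equation}
Let $w\in R_1$ be the function $1$, and put $\cX=\Proj R$.

\begin{prop}
\label{prop.flat}
The ring of an admissible local datum is flat over $\cO$, with Cohen-Macaulay
fibers. Over the generic point of the $i$th branch, the geometric fiber is
reduced, its set of components is $\Sigma_i$, and $w$ vanishes on none of them.

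If there is no branch of Type $\rI_4$, then $R$ is generated by $R_1$.
Otherwise there is one more generator, of degree $2$, and $R_1$ vanishes
exactly along a section over that branch. Along this section $\cX$ has
transversal singularity $\frac12(1,1,1)$.
\end{prop}

We first prove this in the cases of Lemma \ref{lem.list}.
Suppose that $R'$ is a flat finitely generated graded $\cO$-algebra with
Cohen-Macaulay fibers, which over $U$ is the anticanonical ring of a smooth DP6
bundle, with $B$ defined by $w\in R'_1$.
Suppose that over the generic point of each branch
\begin{itemize}
\item[$(*)$] the geometric fiber is generically reduced, $w$ vanishes on none of
its components, $\omega$ has order $c$ on each, and the resulting subset of
$\Phi$ is a cell.
\end{itemize}
Then $R'$ is the ring of a local datum: these fibers are reduced, so
\eqref{eqn.ring} holds in codimension $1$, and the $R'_k$ are free.
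By Lemma \ref{lem.list}, it suffices to find such an $R'$ for each row of
Table \ref{tab.models}. There $s$, $t$, $r$, $r'$ denote the products of the
$t_i$ for the branches in the respective columns; an empty product is $1$.

\subsection*{Hermitian models}
Let $b$ be a generic symmetric $3\times3$ matrix, $a$ a generic column vector,
and
\[ Z=\cO[a,b]/(ba,\ \adj b+s\,aa^{\top}). \]
Where $s\ne0$, the equations say that $b+\sqrt s\,[a]$ has rank $\le1$, with
$[a]$ the alternating matrix of $a$. So the fiber is a form of the Segre ring
of $\PP^2\times\PP^2$. Where $s=0$, putting $b=\xi\xi^{\top}$ identifies the
fiber with the part of $\kappa[\xi,a]/(\xi\cdot a)$ that is even in $\xi$.
(Degenerations of $\PP^2\times\PP^2$ and $(\PP^1)^3$ serve as ambient spaces
in \cite{fukuoka} as well.)
Both rings are Cohen-Macaulay with Hilbert series $(1+4q+q^2)/(1-q)^5$.
Hence $Z$ is flat.

Put $h=\beta_1b_{11}+\beta_2b_{22}$. On a fiber where $\beta\ne0$, the sequence
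$a_3$, $b_{33}$, $h$ is regular. Indeed, for $s=0$ it defines the locus
\[ a_3=\xi_3=\xi_1a_1+\xi_2a_2=\beta_1\xi_1^2+\beta_2\xi_2^2=0, \]
of dimension $2$. The case $s\ne0$ follows by semicontinuity, since rescaling
$a$ rescales $s$. In particular $a_3$, $b_{33}$ is regular on every fiber.
We set
\begin{align*}
R'&=Z/(a_3,\ b_{33}-rh),& w&=h&&\text{in H1 and H2},\\
R'&=Z/(h,\ b_{33}-ra_3),& w&=a_3&&\text{in H3}.
\end{align*}
These rings are flat with Cohen-Macaulay fibers, and $w$ is a nonzerodivisor on
the fibers where $\beta\neq0$.

\medskip
\emph{H1 and H2.} Let $Q=\beta_1y_1^2+\beta_2y_2^2$. On the blow-up of $\PP^3$
along a line, with coordinates $(x_0:x_1:y_0y_1:y_0y_2)$, consider the divisor
\begin{equation}
\label{eqn.quadric}
x_0^2-sx_1^2=ry_0^2\,Q(y_1,y_2).
\end{equation}
It embeds in $\Proj R'$ by $b_{ij}=y_0y_iy_j$, $b_{i3}=x_0y_i$ for
$i,j\le2$, and $(a_1,a_2)=(x_1y_2,-x_1y_1)$. Over $U$ it is a smooth DP6
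bundle, so by degree and flatness it equals $\Proj R'$.
Write $x_\pm=x_0\pm\sqrt s\,x_1$ and $Q=y_+y_-$.
The locus $w\neq0$ is the part of the quadric $x_+x_-=ry_+y_-$ in $\PP^3$
where $Q\ne0$. Up to scalars, the vertices of $P$ are the characters
$x_\pm/y_+$, $x_\pm/y_-$, $(y_+/y_-)^{\pm1}$. The change of variables shows
that $\omega$ is $4\sqrt{-s\beta_1\beta_2}$ times a generator of the relative
dualizing sheaf on this locus.

Inertia exchanging only $x_\pm$ has Type III, only $y_\pm$ Type II, and both
Type I. So $\omega$ has order $c$ along each branch.
Over $t$, and over $s$ in H1, the fiber is geometrically integral.
Over $s$ in H2 it has two components $x_0=\pm\sqrt{r\beta_1}\,y_1$, which the
monodromy around $t$ exchanges exactly when $\beta_1=t$.
Over a factor of $r$ it has the components $x_\pm=0$, whose valuations differ by
$0$ or $\pm1$ on the vertices of $P$. This proves $(*)$.

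\medskip
\emph{H3.} On $w=1$, put $\epsilon=b_{12}+\sqrt t\,b_{22}$ and
$\alpha=a_2+\sqrt t\,a_1$, and let a bar change the sign of $\sqrt t$.
Eliminating $b_{13}$, $b_{23}$, $b_{33}$ with $ba=0$ leaves the equations
\begin{equation}
\label{eqn.H3}
\epsilon\bar\epsilon=s,\qquad
\frac{\epsilon\alpha^2-\bar\epsilon\bar\alpha^2}{2\sqrt t}
=tb_{22}a_1^2+2b_{12}a_1a_2+b_{22}a_2^2=r.
\end{equation}
With $z_\pm=\epsilon\alpha\pm\sqrt s\,\bar\alpha$, the second reads
$z_+z_-=2\sqrt t\,r\epsilon$. Over $U_\infty$ this is a torus with coordinates
$z_\pm$. Since $\epsilon\alpha=-b_{13}-\sqrt t\,b_{23}$, the linear forms span
the same space as $1$, $z_+^{\pm1}$, $z_-^{\pm1}$, $(z_+z_-)^{\pm1}$.
So we have a smooth DP6 bundle over $U$. The change of variables shows that
$\omega$ is $\pm4\sqrt{st}$ times the residue form of \eqref{eqn.H3}.

Inertia along $s$ exchanges $z_\pm$, so has Type III. The fiber has the two
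components $\epsilon=0$ and $\bar\epsilon=0$.
Inertia along $t$ sends $z_+$ to $\sqrt s\,z_+/\epsilon$, so has Type II. The
fiber has the two components $b_{12}=\pm\sqrt s$.
In the respective cases $\epsilon$ and $z_+^2/\epsilon$ are units on $X^\circ$
fixed by inertia, so their valuations on $\Phi$ are integers. On the two
components these are $0$ and $1$; hence the components are consecutive.
Over a factor of $r$ the components are $z_\pm=0$, which are adjacent.
This proves $(*)$.

\subsection*{Quartic models}
Let $E$ be an $\cO$-algebra, free of rank $4$, whose dual $E^\vee$ is a free
$E$-module, and let $0\ne\tau\in\cO$. Let $m$ be a generic element of $E$,
with four coordinates of degree $1$, and $m^\#=\Nm(m)/m$ its adjugate.
With $u$ of degree $2$, let $Y$ be the subalgebra of
\[ \cO[m,u^{\pm1}]/(\Nm(m)-\tau u^2) \]
generated by $u$ and the coordinates of $m$ and of $n=m^\#/u$.
For split $E$ this is a parallel unprojection in the sense of \cite{NP}.
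We have
\begin{equation}
\label{eqn.rel}
mn=\tau u,\qquad un=m^\#.
\end{equation}
By Jacobi's identity, each $2\times2$ minor of multiplication by $n$ is
$\pm\tau$ times the complementary minor for $m$.
Where $E$ is split and $\tau=1$, the ring $Y$ is the Segre ring of
$(\PP^1)^3$, with affine coordinates $\xi_k$ given by
\begin{equation}
\label{eqn.segre}
m=(\xi_1\xi_2\xi_3,\xi_1,\xi_2,\xi_3),\qquad
n=(1,\xi_2\xi_3,\xi_1\xi_3,\xi_1\xi_2).
\end{equation}

\begin{lemm}
\label{lem.quartic}
The ring $Y$ is flat, with Cohen-Macaulay fibers. A linear form $\lambda(m)$ is
a nonzerodivisor on a geometric fiber, provided that on that fiber $\lambda$ is
not a multiple of an algebra homomorphism.
\end{lemm}

\begin{proof}
Filter $Y$ by degree in $n$. The associated graded ring is a quotient of
\[ G=\cO[m,u,n]/(\Nm(m)-\tau u^2,\ mn,\ un,\
2\times2\text{ minors of }n). \]
Via $E\cong E^\vee$, write the linear forms in $n$ as $n(e)$, $e\in E$.
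The minors are $n(e_1e_2)n(e_3e_4)-n(e_1e_4)n(e_3e_2)$, and modulo them
multiplication identifies the forms of each positive degree in $n$ with $E$.
So the part of $G$ of each positive degree in $n$ is $C=E[m]/mE[m]$, and the
ideal $(n)$ is a shift of $C[n(1)]$. On every fiber $\Nm(m)\ne0$, so
multiplication by $m$ is injective on $E[m]$. Therefore $(n)$ and the
hypersurface ring $G/(n)$ are flat, with Cohen-Macaulay fibers of dimension
$4$, and so is $G$. Its Hilbert series is
\[ \frac{4q}{(1-q)^4}+\frac{1+q^2}{(1-q)^4}, \]
which is that of $(\PP^1)^3$. Hence $G$ is the associated graded ring, and the
first assertion follows. Under the stated condition $\Nm(m)$ does not vanish on
$\ker\lambda$, so $\lambda$ lowers the dimension of the fiber of $G$.
\end{proof}

Suppose that $\tau=1$ and $E=\cO\times E'$; write $m=(m_0,x)$ and $n=(n_0,y)$.
Then
\begin{equation}
\label{eqn.cubic}
x^\#=n_0y,\qquad y^\#=m_0x,\qquad xy=m_0n_0=u.
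\end{equation}
The chart $n_0=1$ is affine $3$-space, with coordinate $x$ and $m_0=\Nm(x)$.
The chart $m_0=1$ is similar. On the complement of the two charts
$x^\#=y^\#=0$, so $x$ and $y$ have rank $\le1$. Elements of rank $1$ in a
Gorenstein algebra lie on finitely many lines, so this complement has
dimension $\le1$ in each fiber. In particular the fibers of $Y$ are integral,
and every nonzero linear form is a nonzerodivisor.

We take $R'=Y/(\lambda(m))$, with $\tau=s$ in Q1--Q4 and $\tau=1$ in Q5 and Q6.
In Q1--Q3, $\lambda$ is a generator of $E^\vee$. In Q4--Q6 it is given in
Table \ref{tab.models}, where $m_0$, $m_1$ are the components in the factors
$\cO$, and $x_j$ is the coefficient of the $j$th power of the adjoined root.
By Lemma \ref{lem.quartic} and the last paragraph, $R'$ is flat with
Cohen-Macaulay fibers.

Write $\lambda(m)=\Tr(\ell m)$, where $\ell$ is invertible over $U$, and put
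\[ \tilde m=\ell m,\qquad \tilde u=u\sqrt{\tau\Nm\ell},\qquad
\tilde n=\tilde u/\tilde m. \]
Apply \eqref{eqn.segre} to $\tilde m$, $\tilde n$, and set
$z_k=(1+\xi_k)/(1-\xi_k)$. The equation $\Tr\tilde m=0$ becomes $z_1z_2z_3=1$.
So we have a smooth DP6 bundle over $U$, with $B$ defined by $\Tr\tilde n$.
We use three consequences of these formulas.
\begin{itemize}
\item[(a)] Each $z_k^{\pm1}$ is a sum, with signs, of the coordinates of
$\tilde m$ and $\tilde n$, divided by $\Tr\tilde n$.
\item[(b)] The monodromy in $\mathfrak S_3$ is that of the cubic resolvent of
$E$, and in $\langle\iota\rangle$ that of $\sqrt{\tau\Nm\ell}$.
\item[(c)] With $\Omega$ the Euler form on the plane $\ker\lambda$,
\begin{equation}
\label{eqn.omega}
\omega=\pm\frac{2\tau\sqrt{\disc E}}{\Tr(\ell^{-1}n)}\cdot\frac{\Omega}{\tau u}.
\end{equation}
\end{itemize}
To see (c), note that on $\Tr\tilde m=0$ we have
\[ \widetilde\Omega=\pm\frac{2\tilde u\,d\xi_1\wedge d\xi_2}{1+\xi_1\xi_2},
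\qquad \Tr\tilde n=\frac{(1-\xi_1^2)(1-\xi_2^2)}{1+\xi_1\xi_2}. \]
Thus $\omega=\pm2\widetilde\Omega/(\tilde u\Tr\tilde n)$, and
$\widetilde\Omega=\sqrt{\disc E}\,\Nm(\ell)\,\Omega$.
The factor $\Omega/\tau u$ in \eqref{eqn.omega} is, up to a unit, the
residue form of the hypersurface $\Nm(m)=\tau u^2$ on $u\ne0$, and of the
hypersurface $\lambda(\Nm(x),x)=0$ on the chart $n_0=1$ of \eqref{eqn.cubic}.

We verify $(*)$ over the strict henselization $\fo$ at a branch, with
uniformizer $t$. Multiplying $m$ and $u$ by units, we reach one of the cases
of Table \ref{tab.cases}, where $\tau=t$ in (i) and $\tau=1$ otherwise.
The form $w$ is $t^{-e}\Tr(\ell^{-1}n)$, up to a unit.

\begin{table}[ht]
\small
\[
\begin{array}{c|c|c|ccc|c}
&E&\lambda&\ord\disc&\ord\Nm\ell&e&\text{Type}\\ \hline
\text{(i)}&\fo^4&\Tr&0&0&0&\rI_4\\
\text{(ii)}&\fo[\sqrt t]^2&x_1+x_1'&2&-2&1&0_2\\
\text{(iii)}&\fo[t^{1/4}]&x_3&3&-3&1&\rII_2\\
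\text{(iv)}&\fo^4&tm_0+m_1+m_2+m_3&0&1&-1&\rI_1\\
\text{(v)}&\fo^2\times\fo[\sqrt t]&m_0+m_1+x_1&1&-1&0&\rII_1\\
\text{(vi)}&\fo\times\fo[t^{1/3}]&m_0+x_j&2&-j&0&\rIV_3,\rV,\rIV_1
\end{array}
\]
\caption{The quartic models in codimension $1$}
\label{tab.cases}
\end{table}

\emph{Cases (i)--(iii).} No component of the special fiber lies in $u=0$.
Indeed, there $m^\#=0$, so $m$ generates an ideal of dimension $\le2$.
The algebra $E/tE$ has finitely many ideals, and $\lambda$ vanishes on no
nonzero one; so $m$ lies on finitely many lines. Given $m$, the $2\times2$
minors of $n$ are prescribed, and $n$ varies in dimension $\le1$.
On $u\ne0$ the fiber is reduced, with the following components:
\[
\begin{array}{cll}
\text{(i)}&m_k=0\quad(0\le k\le3),& w=n_k;\\
\text{(ii)}&u=\pm x_0x_0',& uw=x_1(x_0^2-x_0'^2);\\
\text{(iii)}&u=\pm x_0^2,& uw=-x_0^2x_1.
\end{array}
\]
Thus $w$ vanishes on none of them. By (a), the valuations of the components
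are at least $-\frac12$ on all $z_k^{\pm1}$ in (ii), and at least $-\frac14$ in
(iii). On the vertices of $P$ the two valuations therefore differ by at most
$1$, respectively $\frac12$.

\emph{Cases (iv)--(vi).} No component of the special fiber lies in $n_0=0$.
Indeed, on the chart $m_0=1$ this locus is $\Nm(y)=\lambda(1,y^\#)=0$.
In (iv) it consists of three lines. In (v) and (vi) the first equation defines
planes through the origin, and the second fails at the origin.
On $n_0=1$ the fiber is:
\[
\begin{array}{cll}
\text{(iv)}&m_1+m_2+m_3=0,& w=1;\\
\text{(v)}&m_1x_0^2+m_1+x_1=0,& w=1+x_0^2;\\
\text{(vi)}&x_0^3+x_j=0,& w=1+9x_0^2\ (j=0),\quad w=1\ (j>0).
\end{array}
\]
It is reduced, with three components for $j=0$ in (vi) and one otherwise,
and $w$ vanishes on none of them.

In all six cases (b) gives the stated inertia, and \eqref{eqn.omega} gives
$\ord\omega=\ord\tau+\frac12\ord\disc E-e=c$. The bounds in (ii) and (iii)
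show that the two components form a cell. This proves $(*)$.
In Q1, the monodromies around $r$ and $r'$ are distinct double transpositions
of the components over $s$, so their directions are distinct.

If $\tau=1$, then $R'$ is generated in degree $1$, by \eqref{eqn.rel}.
If $\tau=s$ is a parameter, the chart $u\neq0$ is the quotient of
\[ \{m\in\ker\lambda:\ \Nm(m)=s\} \]
by $m\mapsto-m$. This scheme is regular along the fixed locus $m=s=0$, which
has codimension $3$. We obtain the singularity $\frac12(1,1,1)$.

\subsection*{Adding branches of Type $0$}
To finish the proof of Proposition \ref{prop.flat}, suppose that there is at
most one branch $t$ of nonzero type, not of Type $\rI_4$, and that the other
branches $r_j$ have Type $0$. Put
\[ \varphi_j(\chi)=-\min_{v\in\Sigma_j}v(z^\chi). \]
Over the strict henselization at the generic point of $r_j=0$, the module $R_k$
has basis $r_j^{\varphi_j(\chi)}z^\chi$, $\chi\in kP$. This is a toric
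degeneration \cite[Ch.\ IV]{KKMS}, with reduced fiber and components
$\Sigma_j$. The function $\varphi_j$ is linear on the cones spanned by
consecutive vertices of $P$, so this ring is generated in degree $1$.
With the case of one branch, we see that $R$ is generated in degree $1$ at all
primes of height $1$.

Let $\cO'$ be obtained by adjoining sixth roots of the $r_j$. Since $g_j^6=1$,
the coordinates $z^\chi$ extend $X$ smoothly over $\cO'[1/t]$.
Let $R'$ be the ring of the resulting datum, with the single branch $t$ (or
none). It is generated in degree $1$, and $R'/w$ is flat with Cohen-Macaulay
fibers: the equations above involve only $t$, and the verification that $w$ is a
nonzerodivisor for $t=0$ is valid over any field in which $6\ne0$.

For a lattice point $\chi$ of $P$, the number $\varphi_j(\chi)$ lies in
$\{0,\frac13,\frac12,\frac23\}$, and its class modulo $\Z$ gives, up to a fixed
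sign, the eigenvalue of $g_j$ on $z^\chi$. So the linear map
\[ \delta(z^\chi)=\prod_jr_j^{\varphi_j(\chi)}\,z^\chi\qquad(\chi\in P) \]
is a scalar on each joint eigenspace of the $g_j$. The $g_j$ preserve $R_1'$,
which is thus the sum of its intersections with these eigenspaces.
We claim that
\[ R_1\otimes\cO'=\delta(R_1'). \]
Both sides are reflexive. Away from the $r_j$ both equal $R_1'$, and at the
generic point of $r_j=0$ they agree by the toric description. This proves the
claim.

The rings $(R/w)\otimes\cO'$ and $R'/w$ embed in the homogeneous coordinate ring
of the hexagon of lines over the fraction field of $\cO_\infty$.
The latter has monomial relations, so $\delta$ induces an automorphism of it.
By the claim $\delta(R'/w)\subset(R/w)\otimes\cO'$, with equality at primes of
height $1$. In each degree the first module is free and the second is torsion
free, so they are equal. Hence $R/w$ is flat, with Cohen-Macaulay fibers, and is
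generated in degree $1$. The same follows for $R$.
Proposition \ref{prop.flat} is proved. \qed

\subsection*{Singularities}
By Proposition \ref{prop.flat}, $\cX$ is normal, and $w$ defines the closure of
$B$, again denoted by $B$. Let $F_i$ be the divisor $t_i=0$ on $\cX$. Then
\begin{equation}
\label{eqn.div}
\operatorname{div}\omega=-B+\sum c_iF_i.
\end{equation}
A scalar multiple of $\omega$ is defined over the fraction field of $\cO$, so
$-K_{\cX/\cO}\sim B$. This divisor is ample, and it is Cartier away from the
section in Proposition \ref{prop.flat}.

\begin{prop}
\label{prop.regular}
If all cells of an admissible local datum are points, then $\cX$ is regular.
\end{prop}

\begin{proof}
The relevant rows are H1 with $r=1$, Q6, and Q5 with $j=1,2$.
In H1, \eqref{eqn.quadric} is the blow-up of the regular quadric
$x_0^2-sx_1^2=y_1^2+ty_2^2$ along the regular subscheme $y_1=y_2=0$.

In Q6, let $x=x_0+\sqrt t\,x_1$. The formulas
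\[ m=(\rho_0p_0,\rho_0p_1,\rho_1x),\qquad n=(\rho_1p_1,\rho_1p_0,\rho_0\bar x) \]
identify $\Proj Y$ with the product of $\PP^1$ and the regular quadric
$p_0p_1=x_0^2-tx_1^2$. Then $\cX$ is the blow-up of this quadric along
$sp_0+p_1=x_1=0$. The center, $x_0^2+sp_0^2=0$, is regular.

In Q5 we may assume that $t$ is a parameter. We check the points of the closed
fiber, using \eqref{eqn.cubic} and
\[ x^\#=(x_0^2-tx_1x_2,\ tx_2^2-x_0x_1,\ x_1^2-x_0x_2). \]
On $m_0=1$ the equation $s+(y^\#)_j=0$ defines a regular scheme.
Where $m_0=0$ and $n_0=1$ we have $x_0=0$, and $s\Nm(x)+x_j=0$ is smooth there.
At the remaining points only $x_2$ and $y_2$ can be nonzero.
If $y_2=1$, then $\Proj Y$ is locally the hypersurface
$t=(y_1^2-m_0x_2)y_1+m_0x_1$ in the variables $y_1,m_0,x_1,x_2$.
The right side vanishes to order $2$ at the point, and $\lambda$ eliminates
$x_j$. If $y_2=0$ and $x_2=1$, then $j=1$. We have the symmetric description, in
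the variables $x_1,n_0,y_1,y_2$, and $\lambda$ equals $x_1$ to first order.
In both cases $\cX$ is regular.
\end{proof}

\begin{prop}
\label{prop.terminal}
For every admissible local datum, $\cX$ has terminal singularities.
\end{prop}

\begin{proof}
Suppose that $v$ is the normalized valuation of an exceptional divisor over
$\cX$, with log discrepancy $A(v)\le1$. After localizing, we may assume that its
center lies over the closed point. Adding branches of Type $0_1$, we may assume
that the $t_i$ generate the maximal ideal. Since $\frac12(1,1,1)$ is terminal,
$B$ is Cartier at the generic point of the center, and $v(B)\in\Z$.

Let $\widetilde\cO=\cO[t_1^{1/12},\dots,t_p^{1/12}]$ and $F=\sum(1-c_i)F_i$.
By \eqref{eqn.div} and the tame ramification formula, the log discrepancy
$A_0(v)$ of the pair $(\cX,B+F)$ is a positive multiple of that of an extension
of $v$ for $X_0\times\Spec\widetilde\cO$, with boundary the hexagon and all
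branches; see \cite[Ch.\ 2]{kollar}. This boundary has simple normal crossings.
So $A_0(v)\ge0$, with equality only if $v$ is monomial in the $z^\chi$ and the
$t_i$. We have
\begin{equation}
\label{eqn.A}
A(v)=A_0(v)+v(B)+v(F).
\end{equation}

\emph{Step 1. If no branch has Type $0$, then $\cX\setminus B$ is regular along
the closed fiber.}
Suppose first that Types $\rII_2$ and $\rIII_2$ do not occur.
The affine scheme $(R_{\widetilde\cO/\cO}T_0)^\Gamma$ is smooth over $\cO$, and
over each branch its components are the N\'eron components with $x=0$.
Removing the closures of those outside the cells leaves a regular affine scheme,
which by \eqref{eqn.ring} is $\cX\setminus B$.
Otherwise we are in H3 or Q3, with $r=1$. In H3 the first equation of
\eqref{eqn.H3} defines a regular scheme, over which the second is smooth.
In Q3, the element $n$ has rank $\le1$ on the closed fiber, so it is a multiple
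of $t^{3/4}$. Since $w$ is its coefficient of $t^{1/4}$, the closed fiber lies
in $B$.

The center of $v$ lies in the singular locus. By Step 1, either $v(F)\ge1$ or
$v(B)\ge1$. So \eqref{eqn.A} shows that $v$ is monomial and
\begin{equation}
\label{eqn.one}
v(B)+v(F)=1.
\end{equation}

\emph{Step 2. No branch has Type I, IV, or V.}
If there are such branches, let $t$ be one whose inertia group has the largest
order $n$. Translating the coordinates, we may assume that its element $g$ lies
in $W$. Put $l=2$ if $n=2$, and $l=3$ otherwise.
By (A1), the splitting field of the torus contains $t^{1/l}$.
The inertia group of a monomial valuation acts trivially on $\Lambda$, because
a nonconstant monomial of value $0$ has transcendental residue.
Hence adjoining $t^{1/l}$ is unramified at $v$, and $v(t)\ge l$.

If $n=2$, put $k=2$; otherwise put $k=1$. Define, respectively,
\[ f=\prod_{i=1}^3t^{-1/2}(z_i-z_i^{-1}),\qquad
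f=t^{-(n-1)/n}\sum_{i=0}^{n-1}\varepsilon^i\,(g^i)^*z_1, \]
with the root of unity $\varepsilon$ chosen to make $f$ invariant under inertia
along $t$. The exponents of $f$ lie in $kP$.
On the cell of $t$, the invariant function $f$ (for $n=2$, each of its factors)
has integral valuations greater than $-1$, hence nonnegative ones.
On the cell of any other branch $t_j$, the $z_i^{\pm1}$ have valuations at least
$-(1-c_j)$: they are at least $-\frac23$ in Type $0$, at least $-\frac12$ in
Types II and III, and $0$ otherwise.
So the poles of $f\prod_jt_j^{k(1-c_j)}$, on the normalization of
$\cX\otimes\widetilde\cO$, are bounded by $kB$. This gives
\[ v(B)+v(F)\ge-v(f)/k. \]
Since $v$ is monomial and the exponents in each sum add up to zero, each sum has
valuation $\le0$. The right side is therefore at least
$\frac34v(t)\ge\frac32$ for $n=2$, and at least $\frac23v(t)\ge2$ otherwise.
This contradicts \eqref{eqn.one}.

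\emph{Step 3.} Now every branch contributes to $v(F)$, so $v(B)=0$ by
\eqref{eqn.one}. By Step 1 some branch has Type $0$, and by \eqref{eqn.one} it is
the only branch. Then $\cX\setminus B$ is the toric scheme over a DVR associated
with a unimodular simplex. This is regular, a contradiction.
\end{proof}

\section{Construction}
\label{sec.construction}

\begin{theo}
\label{thm.construction}
Let $D=\bigcup D_i$ be a simple normal crossing divisor on $S$, and $X$ a smooth
DP6 bundle over $U=S\setminus D$ for which $D$ is admissible. Then $X$ extends to
a standard DP6 bundle $\pi\colon\cX\to S$ with the following properties.
\begin{itemize}
\item[(1)] The scheme $\cX$ is Cohen-Macaulay, and the fiber over the generic
point of $D_i$ has $d_i$ geometric components.
\item[(2)] The components of Type $\rI_4$ are disjoint. Over each there is a
section along which $\cX$ has transversal singularity $\frac12(1,1,1)$;
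elsewhere $\cX$ is Gorenstein. Away from these components, $-K_{\cX/S}$ embeds
$\cX$ in a $\PP^6$-bundle.
\item[(3)] The scheme $\cX$ is regular over the complement of the components
over which $\eta$ or $\zeta$ ramifies.
\end{itemize}
\end{theo}

\begin{proof}
With the cells $\Sigma_i$ chosen in Section \ref{sec.types}, formula
\eqref{eqn.ring} defines a quasi-coherent graded algebra $\cR$ on $S$.
Its pullback to a strict henselization is the ring of an admissible local datum.
By Proposition \ref{prop.flat} at the generic points of the $D_i$, each $\cR_k$
is the direct image of a vector bundle on an open set with complement of
codimension $\ge2$, and so is coherent. The same proposition, at all points,
shows that $\cR$ is flat and generated in degrees $\le2$.
Put $\cX=\Proj\cR$.

The fiber over the generic point of $D_i$ is irreducible, because $\Sigma_i$ is
a Galois orbit. The other properties may be checked over strict
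henselizations. There they follow from \eqref{eqn.div} and Propositions
\ref{prop.flat}, \ref{prop.regular}, and \ref{prop.terminal}; for (3) we also
use Proposition \ref{prop.brauer}.
\end{proof}

In the next statement the hypothesis involves only $D$, $L$, and $M$.
It holds whenever $D$ is regular, as in \cite[Thm.\ 9]{KT}, and it reduces to
(A1) when $\dim S\le3$.

\begin{theo}
\label{thm.blunk}
Let $D\subset S$ be a simple normal crossing divisor containing the branch loci
of $L$ and $M$, and $U=S\setminus D$. Suppose that \emph{(A1)} holds, and that no
point of a component of Type I lies on three components of Type $0$.
Then there is a bijection between
\begin{itemize}
\item equivalence classes of standard DP6 bundles over $S$, smooth over $U$ and
rigidified by $L$ and $M$, and
\item pairs $(\eta,\zeta)\in\Br(U_L)[3]\times\Br(U_M)[2]$ whose members restrict
to $0$ in $\Br(L\otimes_KM)$ and corestrict to $0$ in $\Br(K)$.
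\end{itemize}
Every class contains a bundle as in Theorem \ref{thm.construction}.
\end{theo}

\begin{proof}
The divisor $D$ is admissible for every smooth DP6 bundle over $U$ with this
rigidification. Combine Proposition \ref{prop.blunk} and Theorem
\ref{thm.construction}.
\end{proof}

\begin{theo}
\label{thm.main}
Any smooth DP6 bundle over the complement of a simple normal crossing divisor
$D\subset S$ extends, after finitely many blow-ups of $S$ with regular centers
over $D$, to a standard DP6 bundle as in Theorem \ref{thm.construction}.

In particular, let $K$ be the function field of a variety over a field of
characteristic $0$. Every sextic del Pezzo surface over $K$ is the generic fiber
of such a bundle over a smooth projective model of $K$. If $\eta$ and $\zeta$
are unramified at all divisorial valuations, then the total space is smooth.
\end{theo}

\begin{proof}
The first assertion follows from Proposition \ref{prop.blowup} and Theorem
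\ref{thm.construction}. For the second, spread the surface out over an open set
and apply resolution of singularities.
\end{proof}

We finish by showing that (2) and (3) of Theorem \ref{thm.construction} cannot
be improved.

\begin{theo}
\label{thm.sharp}
Let $\cX'\to S$ be any standard DP6 bundle, $\xi\in S$ a point of codimension
$1$, and $d$ the invariant of the generic fiber at $\xi$.
\begin{itemize}
\item[(1)] If $\cX'$ is Gorenstein over $\xi$, then $d\ne4$.
\item[(2)] If $S$ is a variety in characteristic $0$ and $\cX'$ is regular over
$\xi$, then $d=1$.
\end{itemize}
Consequently, among the standard models of a given surface over $S$, the one of
Theorem \ref{thm.construction} has the smallest image in $S$ of the
non-Gorenstein locus and, for varieties in characteristic $0$, of the singular
locus.
\end{theo}

\begin{proof}
Let $F_1,\dots,F_k$ be the components of the geometric fiber over $\xi$, and
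$H=-K_{\cX'/S}$. The components are conjugate, so $H^2F_i=6/k$.
If $H$ is Cartier, then $k$ divides $6$.
Lemma \ref{lem.neron}(3) gives an equivariant map $\{F_i\}\to\Phi$.
If $d=4$, the action on $\Phi$ is transitive, and $4$ divides $k$.
This proves (1). For (2), the same map shows that it suffices to prove $k=1$.

The ring $\cO_{S,\xi}$ is a local ring of a smooth curve over some subfield.
Spreading out and extending scalars, we may regard $\sum F_i$ as a fiber of a
smooth threefold, projective over a curve over an algebraically closed field,
with $H$ relatively ample. Suppose that $k>1$, and put $F=F_1$.
The fiber is connected, so $HF^2<0$. A general fiber has Euler number $6$, so
$c_2F=6/k=H^2F$. By Riemann-Roch,
\begin{equation}
\label{eqn.RR}
12\chi(\cO_F)=2H^2F-3HF^2+2F^3.
\end{equation}
Some relative extremal ray is negative on $F$. By Mori's classification
\cite[Thm.\ 3.3]{mori}, its contraction has exceptional divisor $F$, and there
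are two possibilities.

If $F$ is contracted to a point, it is a plane with normal bundle $\cO(-1)$ or
$\cO(-2)$, or a quadric with normal bundle $\cO(-1)$. Then $\chi(\cO_F)=1$, and
$(H^2F,HF^2,F^3)$ is $(4,-2,1)$, $(1,-2,4)$, or $(2,-2,2)$. Each contradicts
\eqref{eqn.RR}.

Otherwise the contraction is the blow-up of a smooth curve. Then $(H+F)^2F=0$
and $(H-F)^2F=K_F^2=8\chi(\cO_F)$. So $H^2F+F^3=4\chi(\cO_F)$ and
$HF^2=-2\chi(\cO_F)$. Now \eqref{eqn.RR} gives $\chi(\cO_F)=0$, hence $HF^2=0$,
again a contradiction.
\end{proof}

\begin{exam}
\label{exa.index}
Let $K=\mathbb C(x,y)$, and consider the quartic model over $K$ with
\[ E=K[\theta]/(\theta^4+x\theta+y),\qquad \tau=y^2-x^3-x,\qquad\lambda=\Tr. \]
The extension $E$ has Galois group $\mathfrak S_4$ and is unramified along the
elliptic curve $C\colon\tau=0$. By (b) the monodromy is all of $W$, so the
surface has Picard rank $1$. Along $C$ we are in case (i) of Table
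\ref{tab.cases}. The polynomial $\theta^4+x\theta+y$ remains irreducible over
$\mathbb C(C)$, being Eisenstein at the origin, so $d=4$.
Since $C$ is not rational, it appears as a curve on every smooth projective
model of $K$. By Theorem \ref{thm.sharp}, the surface has no Gorenstein standard
model over any of them.
\end{exam}

\end{document}
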